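# Rational points of bounded singular height on weighted projective stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darda proved the Manin–Peyre formula on weighted projective stacks for heights given by continuous metrics. We extend it to metrics with singularities, over every number field. For singularities of order less than the smallest weight the result is unconditional, and this threshold is sharp. Using Vojta's inequality, we obtain the formula on a dense open substack in the whole klt range, with singularities allowed at all places. In particular, we count elliptic curves over any number field by Faltings height and, using Vojta's inequality, by discriminant and by conductor.

## 1. Introduction

### 1.1. Notation

Let $F$ be a number field of degree $d$ and discriminant $d_F$, with $r_1$ real and $r_2$ complex places. Absolute values satisfy the product formula. We write $q_v$ for the residue cardinality at a finite place, and $d_v=[F_v:\mathbb R]$ at an infinite place. Haar measures give $\mathcal O_v$ volume $1$.

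Let $n\ge2$, let $a_1\le\dots\le a_n$ be positive integers, and put $|a|=\sum a_j$. Let $\mathscr P(a)$ be the quotient stack of $\mathbb A^n-\{0\}$ by $t\cdot x=(t^{a_j}x_j)_j$. Its points are counted up to isomorphism. "Homogeneous" refers to these weights, while $\deg Q$ is the ordinary degree. Put

$$\|x\|_v=\max_j|x_j|_v^{1/a_j}\ \ (v\mid\infty),\qquad \|x\|_v=q_v^{-\min_j\lfloor v(x_j)/a_j\rfloor}\ \ (v\nmid\infty),\qquad T(x)=\prod_v\|x\|_v .$$

Let $\mathcal D_v=\{\|x\|_v=1\}$ for finite $v$, and $\mathcal D_v=\{1\le\|x\|_v\le2\}$ for infinite $v$.

The Peyre measure $\omega^\#$ of the toric height $T^{|a|}$ lives on $\prod_v\mathscr P(a)(F_v)$. It is the product of the images of the normalized Haar measures of the $\mathcal D_v$, multiplied by

$$\frac{|\mu_{\gcd(a)}(F)|\ \operatorname{Res}_{s=1}\zeta_F(s)\ (2^{r_1}(2\pi)^{r_2})^{n-1}\,|a|^{r_1+r_2}}{|d_F|^{(n-1)/2}\,\zeta_F(|a|)}.$$

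### 1.2. Manin–Peyre conjecture for weighted projective stacks

We consider heights

$$H(x)=T(x)^{|a|}\prod_v g_v(x),$$

where $g_v$ is $F_v^\times$-invariant. Put $\omega_H=(\prod_v g_v^{-1})\,\omega^\#$, and let $\tau_H$ be its total mass. We say that *the Manin–Peyre formula holds for $H$ on an open substack $U$* if

$$\#\{x\in U(F)\cap W: H(x)\le B\}=\frac{\omega_H(W)}{|a|}B+o(B)$$

for every open $W\subset\prod_v\mathscr P(a)(F_v)$ with $\omega^\#(\partial W)=0$.

**Theorem 1.1** (Darda [D, §1.4.2]). *Suppose that each $g_v$ is continuous and positive on $F_v^n-\{0\}$, and that $g_v=1$ for almost all $v$. Then the Manin–Peyre formula holds on $\mathscr P(a)$.*

Later work treats heights pulled back by morphisms, local conditions and toric stacks [BM, Ph, DY], again for nonsingular metrics. However, the Faltings height, the discriminant and the conductor of an elliptic curve are all singular heights on $\mathscr P(4,6)$.

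For logarithmic singularities, Darda obtains the upper bound $O(B^{1+\varepsilon})$ [D, §3.7]. Over $\mathbb Q$, Hortsch [Ho] counted elliptic curves by Faltings height. Recently Chan and Koymans [CK] counted them by discriminant, using *abc*, and Jeong, Oh and Park [JOP] by conductor, using Vojta's inequality.

### 1.3. Principal results

Let $P$ be a product of pairwise nonproportional irreducible homogeneous polynomials $P_i\in\mathcal O_F[X_1,\dots,X_n]$, among them $X_1,\dots,X_n$. Let $m$ be its weighted degree. For finite $v$ put

$$\mathcal E_v=\{x\in\mathcal D_v: v(P(x))\ge2\}.$$

For $x,y\in F_v^n$ outside $P=0$, write $x\sim_v y$ if every ratio $|P_i(x)/P_i(y)|_v$ equals $1$ (for finite $v$) or lies in $(1/2,2)$ (for infinite $v$).

**Definition 1.2.** The height $H$ is *singular along $P$* if each $g_v$ is continuous and positive on $\{P\ne0\}$, and $g_v=1$ on $\mathcal D_v-\mathcal E_v$ for almost all $v$. Put

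$$G_v(y)=\sup_{x\sim_v y}\max(1,g_v(x)^{-1}).$$

We call $H$ *klt* if, for some $\eta>0$,

$$\int_{\mathcal D_v}G_v^{1+\eta}<\infty\ \text{ for every } v,\qquad \int_{\mathcal E_v}G_v^{1+\eta}=O(q_v^{-1}).$$

Our main theorem uses Vojta's truncated inequality for rational points, stated as (V) in §4.1. It is a case of Vojta's conjecture [V, Conjecture 2.3], a proof of which is announced in the December 2026 preprint [OAI]. We have not checked that preprint. Every statement depending on the inequality is marked (V), and may be read as conditional on it.

**Theorem 1.3** (V). *Let $H$ be a klt singular height. Then $0<\tau_H<\infty$, and the Manin–Peyre formula holds for $H$ on a dense open substack $U$. In particular,*

$$\#\{x\in U(F):H(x)\le B\}\sim\frac{\tau_H}{|a|}B .$$

For algebraic singularities at finitely many places, no integrability hypothesis remains.

**Corollary 1.4** (V). *Let $H$ be singular along $P$, with $g_v=1$ for almost all $v$. Suppose that every other $g_v$ is comparable on $\mathcal D_v$ to a finite product of real powers of functions $\max_j|Q_j|_v$, where the $Q_j$ are homogeneous polynomials over $F$. Then, for some dense open $U$,*

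$$B^{-1}\,\#\{x\in U(F):H(x)\le B\}\longrightarrow\tau_H/|a|\in(0,\infty].$$

The next result is unconditional, and its open set is explicit.

**Theorem 1.5.** *Let $Q$ be a nonzero homogeneous polynomial over $F$ of weighted degree $m'\ge1$, and let $0\le\theta<a_1$. Suppose that $g_v=1$ for almost all $v$. Suppose that every other $g_v$ is continuous and positive on $\{Q\ne0\}$, with*

$$g_v(x)\gg\big(|Q(x)|_v\,\|x\|_v^{-m'}\big)^{\theta/m'} .$$

*Then the Manin–Peyre formula holds on $\{Q\neq0\}$.*

This covers the logarithmic singularities of [D, §3.7]. It fails for $\theta=a_1$: the choice $g_v=|x_1|_v\|x\|_v^{-a_1}$ at one place gives $\tau_H=\infty$.

**Corollary 1.6.** *For an elliptic curve $E/F$, let $\operatorname{ht}(E)$ be one of the following:*

1. *$\exp(12d\,h_{\rm Fal}(E))$, where $h_{\rm Fal}$ is the unstable Faltings height;*
2. (V) *the norm of the minimal discriminant;*
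3. (V) *the norm of the conductor.*

*Then $\#\{E/F:\operatorname{ht}(E)\le B\}\sim\frac{\tau_H}{10}B^{5/6}$, where $H=\operatorname{ht}^{5/6}$ and $0<\tau_H<\infty$.*

**Corollary 1.7** (V). *Let $\sigma:Y\to\mathbb P^{n-1}_F$ be a birational morphism, with $Y$ smooth and projective. Let $E$ be an exceptional $\mathbb R$-divisor such that every exceptional prime divisor has positive coefficient in $K_{Y/\mathbb P^{n-1}}-E$. For any height $H$ given by an adelic metric on $\sigma^*\mathcal O(n)-E$, some dense open subset of $Y$ has $\sim\tau_HB/n$ rational points of height at most $B$.*

### 1.4. Overview of the article

In Section 2 we bound the number of points not too close to $P=0$ by a volume. This reduces both theorems to an estimate for the remaining points. For Theorem 1.5 that estimate is elementary (Section 3).

In Section 4 we extend Vojta's inequality to differential forms of any degree, by means of the foliation theorem of Campana and Păun [CP]. In Section 5 we turn it into a counting statement, by following a point through congruence classes of increasing depth. Section 6 proves Theorem 1.3, and Section 7 contains the applications and two examples.

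The idea of deducing repulsion between rational points from Vojta's inequality on a blown-up product goes back to McKinnon [M], and a related construction appears in [JOP]. Proposition 4.1 is in the spirit of Vojta's tautological conjecture. The bookkeeping in Section 5 uses Hrushovski's coarse pseudofinite dimension [Hr].

### 1.5. Questions and remarks

In Theorem 1.3 one cannot always take $U=\{P\ne0\}$, and one cannot take $\eta=0$ (§7.3).

Some strong Diophantine input is unavoidable. On $\mathscr P(4,6)$ over $\mathbb Q$, take $g_\infty=(|4x_1^3+27x_2^2|\,\|x\|_\infty^{-12})^s$ with $s<1$. The finiteness asserted by Theorem 1.3 then gives Hall's conjecture with exponent $1/2-\varepsilon$.

We do not obtain an error term, and the open set in Theorem 1.3 is not effective.

## 2. Points far from the singular locus

In this section $H$ is a klt singular height, and nothing depends on (V).

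### 2.1. Local estimates

We use three elementary facts.

**(a)** One has $\operatorname{vol}(\mathcal E_v)\ll q_v^{-2}$. Indeed, $P$ is squarefree, so it has $O(q_v^{n-2})$ singular zeros modulo $v$, and Hensel's lemma handles the smooth zeros.

**(b)** For a fixed nonconstant polynomial $Q$, one has $\operatorname{vol}\{y\in\mathcal D_v:|Q(y)|_v\le u\}\ll u^{1/\deg Q}$, uniformly in $v$. To see this, restrict $Q$ to lines in a direction along which it has full degree.

**(c)** Let $\rho_v>0$, with $\rho_v=1$ for almost all $v$. An adelic ball with radii $\rho_v$ contains $O(1+\prod_v\rho_v)$ elements of $F$.

By (a) and Hölder's inequality, $\int_{\mathcal E_v}G_v\ll q_v^{-1-\eta/(1+\eta)}$. Hence $G=\prod_vG_v$ is $\omega^\#$-integrable, and $0<\tau_H<\infty$.

Let $S$ consist of the infinite places and the places above a sufficiently large finite set of rational primes, including $2$. Put

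$$\Sigma(x)=S\cup\{v:x\in F_v^\times\cdot\mathcal E_v\},\qquad \pi_v(x)=|P(x)|_v\|x\|_v^{-m},\qquad \Pi(x)=\prod_{v\in\Sigma(x)}\pi_v(x),$$

$$g_v^*=\min(1,g_v),\qquad H^*=T^{|a|}\prod_v g_v^*.$$

The $\pi_v$ are bounded, by $1$ if $v$ is finite. The function $\Pi$ is positive $\omega^\#$-almost everywhere. If $g_v=1$ for all $v\notin S$, this whole section remains valid with $\mathcal E_v$ replaced by the empty set.

### 2.2. Regular points

The norm one idèle class group is compact. So, for large $S$, every rational point has a representative $x\in\mathcal O_F^n$ with

$$\|x\|_v=1\ \ (v\notin S),\qquad \|x\|_v\asymp1\ \ (v\in S\text{ finite}),\qquad \|x\|_v\asymp T(x)^{d_v/d}\ \ (v\mid\infty).$$

We call such vectors *reduced*, and fix one for each point. By the Schwartz–Zippel bound, a fixed hypersurface contains $O(R^{|a|-a_1})$ reduced vectors with $T(x)\le R$.

A point $x$ is *regular* if $\Pi(x)\ge T(x)^{-1/2}$, and *irregular* otherwise.

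**Lemma 2.1.** *The number of regular points with $H^*(x)\le B$ and $\Pi(x)<1/z$ is at most $\epsilon(z)B$, where $\epsilon(z)\to0$ as $z\to\infty$.*

*Proof.* For $v\in\Sigma(x)$, put $\rho_v=|P(x)|_v/q_v$ if $v$ is finite, and $\rho_v=c\,\pi_v(x)\|x\|_v^{a_1}$ if $v$ is infinite. Let $\mathcal B_v(x)$ be the cube $\max_j|y_j-x_j|_v\le\rho_v$.

For small fixed $c>0$, every $y\in\mathcal B_v(x)$ satisfies $y\sim_vx$. At finite places this is the ultrametric inequality. At infinite places, rescale $x$ into $\mathcal D_v$, where the $P_i$ are Lipschitz and $|P_i(x)|_v\gg\pi_v(x)$.

Since $\rho_v\ge\pi_v(x)^2$ for $v\in\Sigma(x)-S$, regularity gives

$$\rho(x):=\prod_{v\in\Sigma(x)}\rho_v\gg\Pi(x)^2\,T(x)^{a_1}\gg1 .$$

Put

$$\mathcal B(x)=\prod_{v\in\Sigma(x)}\mathcal B_v(x)\times\prod_{v\notin\Sigma(x)}(\mathcal D_v-\mathcal E_v).$$

By (a), its volume is $\asymp\rho(x)^n$. A point $y\in\mathcal B(x)$ determines $\Sigma(x)$ and the finite radii exactly, and the infinite radii up to constants. By (c), it therefore lies in $\mathcal B(x')$ for only $O(\rho(x)^n)$ regular points $x'$. It follows that any set of regular points has cardinality $\ll\operatorname{vol}\bigcup_x\mathcal B(x)$.

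Now take the points of the lemma with $R\le T(x)<2R$. For $y\in\mathcal B(x)$ we have $G(y)\ge R^{|a|}/B$ and $\Pi(y)\ll1/z$. Acting by $R^{-1/d}$ at the infinite places multiplies volumes by $R^{-|a|}$. It also maps $\mathcal B(x)$ into a fixed set

$$\mathcal C=\prod_{v\in S}\{\|y\|_v\asymp1\}\times\prod_{v\notin S}\mathcal D_v .$$

Summing over dyadic $R$, the number of points is

$$\ll\sum_RR^{|a|}\operatorname{vol}\{y\in\mathcal C:R^{|a|}\le BG(y),\ \Pi(y)\ll1/z\}\ll B\int_{\mathcal C,\ \Pi\ll1/z}G .$$

The last integral tends to $0$ by dominated convergence. ∎

### 2.3. A criterion

**Proposition 2.2.** *Let $U$ be a dense open substack on which $H$ is defined and positive. If the sum of $H^*(x)^{-1}$ over the irregular points of $U(F)$ converges, then the Manin–Peyre formula holds on $U$.*

*Proof.* The hypothesis implies that $o(B)$ irregular points of $U(F)$ have $H^*\le B$.

For large $z$ we define a nonsingular height $H_z$. If $v\in S$ or $q_v\le z$, choose a continuous invariant function $\phi_v$ with values in $[0,1]$, vanishing near $P=0$ and equal to $1$ where $\pi_v\ge z^{-2}$. Put

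$$g_{v,z}^{-1}=\phi_vg_v^{-1}+1-\phi_v .$$

At all other places put $g_{v,z}=1$.

Then $H_z\ge H^*$, and $H_z(x)=H(x)$ whenever $\Pi(x)\ge1/z$. By Lemma 2.1, the counting functions of $H$ and $H_z$ on $U(F)\cap W$ differ by at most $\epsilon(z)B+o(B)$.

Theorem 1.1 applies to $H_z$, and the complement of $U$ contributes $o(B)$ to its count. Finally, the densities of the $\omega_{H_z}$ are dominated by $G$ and converge almost everywhere. Thus $\omega_{H_z}(W)\to\omega_H(W)$. ∎

## 3. Singularities of small order

In this section we prove Theorem 1.5. We take $\mathcal E_v=\emptyset$, so that $\Sigma(x)=S$. For a homogeneous $Q\in\mathcal O_F[X]$ of weighted degree $m'\ge1$, put

$$\Pi_Q(x)=\prod_{v\in S}|Q(x)|_v\|x\|_v^{-m'}.$$

**Lemma 3.1.** *Let $0<u\le1$. The number of points with $R\le T(x)<2R$ and $0<\Pi_Q(x)\le u$ is $O\big(R^{|a|}u^{a_1/m'}(\log2R)^{|S|}\big)$.*

*Proof.* The product formula gives $\Pi_Q(x)\ge T(x)^{-m'}$, so we may assume $u\gg R^{-m'}$.

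Put $k=\deg Q$, so that $k\le m'/a_1$. Choose $b\in\mathbb Z^n$ at which the part $Q_k$ of ordinary degree $k$ does not vanish. Choose an integer $L\asymp R^{1/d}$ that is a unit at the finite places of $S$, and put $b'=(b_jL^{a_j-a_1})_j$. As a polynomial in $s$, $Q(x+sb')$ has leading term $Q_k(b)L^{m'-ka_1}s^k$.

Our points lie in $O(R^{|a|-a_1})$ cosets $x_0+\mathcal O_Fb'$. Indeed, each such coset has $\gg R^{a_1}$ elements in a box containing $O(R^{|a|})$ integral vectors.

Fix a coset and write $x=x_0+sb'$. Let $\rho_v$ be the distance from $s$ to the nearest root of $Q(x_0+sb')$ in $\overline F_v$. Put $L_v=R^{a_1d_v/d}$ for infinite $v$, and $L_v=1$ for finite $v$. The leading term shows that

$$|Q(x)|_v\|x\|_v^{-m'}\gg(\rho_v/L_v)^k\qquad(v\in S).$$

Hence $\rho_v\ll L_v$ and $\prod_{v\in S}\rho_v\ll R^{a_1}u^{1/k}$.

Replace $\rho_v$ by $\max(\rho_v,R^{-a_1}L_v)$, rounded up to a power of $2$. The product is then $\ll1+R^{a_1}u^{1/k}$. There are $O((\log 2R)^{|S|})$ choices of radii and $O(1)$ choices of roots. By (c), each choice gives

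$$O(1+R^{a_1}u^{1/k})=O(R^{a_1}u^{a_1/m'})$$

values of $s$. ∎

*Proof of Theorem 1.5.* Scale $Q$ to have integral coefficients, and let $P$ be the squarefree part of $QX_1\cdots X_n$. By (b) and the inequality $\theta/m'<1/\deg Q$, the height is klt.

Let $I_R$ be the set of irregular points with $Q(x)\ne0$ and $R\le T(x)<2R$. Lemma 3.1 for $P$, together with the hypersurface bound of §2.2, gives $|I_R|\ll R^{|a|-c}$ for some $c>0$. Lemma 3.1 for $Q$ gives

$$\sum_{x\in I_R}\Pi_Q(x)^{-a_1/m'}\ll R^{|a|+\varepsilon}.$$

Since $H^*\gg T^{|a|}\Pi_Q^{\theta/m'}$, Hölder's inequality yields

$$\sum_{x\in I_R}H^*(x)^{-1}\ll R^{-c(1-\theta/a_1)+\varepsilon}.$$

Sum over dyadic $R$ and apply Proposition 2.2. ∎

## 4. Vojta's inequality and differential forms

In this section we extend Vojta's inequality from top-degree forms to decomposable forms of any degree.

### 4.1. The inequality

Heights $h_M$ are logarithmic and relative to $F$. Let $D$ be an effective divisor on a projective variety. We write $N_D^{(1)}(x)$ for the sum of $\log q_v$ over the finite places at which $x$ meets $D$ on a fixed model. This is well defined up to $O(1)$.

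**(V)** *Let $V$ be a smooth projective variety over $F$, let $D$ be a simple normal crossings divisor, let $A$ be ample, and let $\varepsilon>0$. Outside a proper closed subset, every $x\in V(F)$ satisfies*

$$h_{K_V+D}(x)\le N^{(1)}_D(x)+\varepsilon h_A(x)+O(1).$$

Fix a nonprincipal ultrafilter on $\mathbb N$ and integers $\ell_i\to\infty$. For a real sequence $u=(u_i)$, let $[u]$ be the limit of $u_i/\ell_i$ along the ultrafilter. The elements $t$ of the ultrapower of $F$ with $[h(t)]<\infty$ form a field $\mathbb K$, in which $F$ is algebraically closed.

A smooth projective model $V$ of a finitely generated subfield of $\mathbb K$ containing $F$ has a tautological point $\xi\in V(\mathbb K)$. This point is *generic*: it lies in no proper closed subset defined over $F$. At a generic $\mathbb K$-point all the numbers $[h_M(\xi)]$ are finite, and (V) gives

$$[h_{K_V+D}(\xi)]\le[N_D^{(1)}(\xi)].\tag{4.1}$$

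### 4.2. Forms of lower degree

We use the following results in characteristic zero.

- On a smooth projective variety, a curve class that is nonnegative on effective divisors is movable [BDPP]. Slopes with respect to such a class admit Harder–Narasimhan filtrations, and minimal slopes add under tensor products modulo torsion [GKP].
- A foliation whose minimal slope with respect to a movable class is positive has algebraic leaves [CP, Theorem 1.1].
- After projective birational modifications of source and target, a dominant morphism becomes a toroidal morphism of smooth varieties with simple normal crossings boundaries. The boundary of the source may be required to contain the preimage of a given proper closed subset [ADK, Theorem 1.1].

**Proposition 4.1** (V). *Let $V,D$ be as in (V), and let $\xi\in V(\mathbb K)$ be generic. Let $M$ be a line bundle with a nonzero map $M\to\Omega^c_V(\log D)$, whose image is generically spanned by a wedge product of $1$-forms. Then*

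$$[h_M(\xi)]\le[N_D^{(1)}(\xi)].$$

*Proof.* The map $L\mapsto[h_L(\xi)]$ on $\operatorname{Pic}(V_{\overline F})$ vanishes on numerically trivial bundles and is nonnegative on effective ones. It is therefore a Galois invariant movable class. We take degrees and slopes with respect to it.

*Reduction to a fibration.* Put $\mathcal T=T_V(-\log D)$. Let $\mathcal F\subset\mathcal T$ be the term of the Harder–Narasimhan filtration with

$$\mu_{\min}(\mathcal F)>0\ge\mu_{\max}(\mathcal T/\mathcal F).$$

By uniqueness it is defined over $F$. The linear map $\mathcal F\otimes\mathcal F\to\mathcal T/\mathcal F$ induced by the Lie bracket vanishes for slope reasons. So the saturation of $\mathcal F$ in $T_V$ is a foliation, and its minimal slope is positive.

By [CP], this foliation is tangent to the fibres of a dominant rational map $f:V\dashrightarrow Z$. We take $F(Z)$ to be its field of first integrals. If $\mathcal F=0$, then $f$ is the identity.

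Let $\mathcal Q=(\mathcal T/\mathcal F)^\vee\subset\Omega_V^1(\log D)$. Quotients of $\mathcal Q$ have nonnegative degree, and subsheaves of $\Omega^1_V(\log D)/\mathcal Q$ have nonpositive degree. Hence $\mathcal Q$ has maximal degree among the subsheaves of $\Omega^1_V(\log D)$.

The bundle $M$ maps nontrivially to the determinant of the saturated subsheaf spanned by the factors of its generator. We may therefore assume $M=\det\mathcal Q$. This bundle is generically spanned by the pullback of a top-degree form on $Z$.

*The case of a fibration.* Choose a toroidal model $f':(V',D')\to(Z',D_Z)$, with $\sigma:V'\to V$ and $\sigma^{-1}(D)\subset D'$. Toroidal morphisms are log smooth, so $f'^*(K_{Z'}+D_Z)$ is a subbundle of $\Omega^{\dim Z}_{V'}(\log D')$. It contains the image of $\sigma^*M$. Thus

$$f'^*(K_{Z'}+D_Z)=\sigma^*M+R$$

with $R$ effective.

Let $E$ be a component of $f'^{-1}(D_Z)$. The residue along $E$ is nonzero on the subbundle $f'^*\Omega^1_{Z'}(\log D_Z)$. So a generator of $f'^*(K_{Z'}+D_Z)$ has a pole along $E$. If $E\not\subset\sigma^{-1}(D)$, sections of $\sigma^*M$ have no such pole, and hence $E\le R$. It follows that

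$$[N^{(1)}_{D_Z}(f'(\xi))]\le[N^{(1)}_D(\xi)]+[h_R(\xi)].$$

Apply (4.1) on $Z'$ and cancel $[h_R(\xi)]$. ∎

## 5. A summed form of Vojta's inequality

In this section we show that the quantities bounded by (V) are in fact summable.

Let $X\to\mathbb P^n$ be a birational morphism, with $X$ smooth and projective, that is an isomorphism over $X^\circ=\{P\ne0\}\subset\mathbb A^n$. Choose it so that $D=X-X^\circ$ has simple normal crossings. For $x\in X^\circ(F)$, let $h(x)$ be the height of $(1:x)$, and put

$$\Lambda(x)=\exp\big(N_D^{(1)}(x)-h_{K_X+D}(x)\big).$$

Then $|\log\Lambda(x)|\ll h(x)+1$.

**Theorem 5.1** (V). *For every $\varepsilon>0$ there is a nonzero polynomial $\Phi$ over $F$ such that*

$$\sum_{x\in\mathcal O_F^n,\ P(x)\Phi(x)\ne0}\Lambda(x)^{-1}e^{-\varepsilon h(x)}<\infty .$$

The proof occupies §§5.1–5.4. Suppose that the sum diverges for every $\Phi$.

### 5.1. Choice of a point

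Enumerate the nonzero polynomials over $F$, and sort the points by the integer parts of $h$ and $\log\Lambda$. Divergence provides integers $\ell_i\ge i$ and $t_i$, and nonempty sets $\Omega_i\subset\mathcal O_F^n\cap X^\circ(F)$, with the following properties:

- the first $i$ polynomials do not vanish at any point of $\Omega_i$;
- $h(x)\le\ell_i$ and $|\log\Lambda(x)-t_i|\le1$ on $\Omega_i$;
- $|\Omega_i|\ge\exp(t_i+\varepsilon\ell_i/2)$.

Each value $P(x)$ has $O(\ell_i)$ prime factors. So for large $i$ there is a prime $\mathfrak p_i$, of norm $q_i\in[\ell_i^2,2\ell_i^2]$, that divides $P(x)$ for at most half of the points. We discard those points.

Fix $0<\gamma<\varepsilon/(2n)$, and put $e_i=\lceil\gamma\ell_i/\log q_i\rceil$. Let $\ell,\Omega,\mathfrak p,q,e$ denote the resulting objects in the ultrapower. For an internal subset $\Omega'\subset\Omega$, put $\delta(\Omega')=[\log|\Omega'|]$. Every $x\in\Omega$ is a generic point of $X(\mathbb K)$, and

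$$\delta(\Omega)\ge[\log\Lambda(x)]+\varepsilon/2.\tag{5.1}$$

Code elements of $F$, ideals and finite sets by natural numbers. We work in the ultrapower of $(\mathbb N,+,\times)$, which is countably saturated. "Definable" allows the parameters $\ell,\Omega,\mathfrak p,e$.

Valuations are computable, and so are Weil heights up to a bounded error. Consequently the limits $[\,\cdot\,]$ considered below are unchanged when a point is replaced by another of the same type, that is, one lying in the same definable sets.

There are countably many definable subsets of $\Omega$, and $\delta$ of a finite union is the maximum of the individual values. By saturation, we can choose $x\in\Omega$ such that

$$\delta(\Omega')=\delta(\Omega)\quad\text{for every definable }\Omega'\subset\Omega\text{ containing }x.\tag{5.2}$$

### 5.2. Congruence classes

Fix $J$ with $J\gamma>2$. For $0\le j\le J$, let $b_j(y)$ be the class of $y$ modulo $\mathfrak p^{je}$, and put $b_j=b_j(x)$. Distinct points of $\Omega$ have distinct classes $b_J(y)$.

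Let $\mathbb K_j\subset\mathbb K$ be the field of elements definable from $b_j$. Let $k_j$ be the transcendence degree of $\mathbb K_j(x)/\mathbb K_j$. The fields $\mathbb K_j$ increase with $j$, and $k_J=0$. Choose finitely generated fields $F\subset F_0\subset\dots\subset F_J$, with $F_j\subset\mathbb K_j$, such that $F_j(x)/F_j$ has transcendence degree $k_j$.

**Lemma 5.2.** *One has $\delta(\Omega)\le\gamma\sum_{j<J}k_j$.*

*Proof.* The Zariski closure of $x$ over $F_j$ is cut out by polynomials whose coefficients are definable functions of $b_j$. These functions attach to any class $b$ a closed set $Y_j(b)$ of bounded degree.

Let $\Omega'$ consist of the $y\in\Omega$ such that, for every $j$, the set $Y_j(b_j(y))$ contains $y$ and has dimension at most $k_j$. This set is definable and contains $x$.

Consider a closed set of dimension at most $k$ and degree at most $C$. Its integral points in one class modulo $\mathfrak p^t$ occupy at most $Cq^k$ classes modulo $\mathfrak p^{t+1}$. Indeed, rescale the class to $\mathcal O_{\mathfrak p}^n$ and take the flat closure. Its special fibre has dimension at most $k$ and degree at most $C$.

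Iterating gives $|\Omega'|\le\prod_{j<J}(Cq^{k_j})^e$. Since $[e\log q]=\gamma$ and $[e]=0$, the lemma follows from (5.2). ∎

**Lemma 5.3.** *For all $j$ and $N$, there are $x_1,\dots,x_N$ of the same type as $x$ over $b_j$ such that $F_j(x_1,\dots,x_N)/F_j$ has transcendence degree $Nk_j$.*

*Proof.* We choose the points successively, avoiding all closed sets of dimension less than $k_j$ defined over the countable field generated so far. By saturation, it suffices to prove the following: a subset $\Omega'\subset\Omega$ that contains $x$ and is definable from $b_j$ lies in no closed set of dimension less than $k_j$.

Suppose it lies in one, cut out by polynomials of degree at most $t$. The space of all polynomials of degree at most $t$ vanishing on $\Omega'$ is determined by finitely many points of $\Omega'$. These points can be chosen definably, so this space is defined over $\mathbb K_j$. Its zero set contains $x$ and has dimension less than $k_j$, a contradiction. ∎

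### 5.3. Conormal bundles

Let $W_j$ be a smooth projective model of $F_j$, with tautological point $w_j$. The kernel of

$$\Omega^1_X(\log D)\otimes F_j(x)\longrightarrow\Omega^1_{F_j(x)/F_j}$$

has dimension $n-k_j$. Choose a smooth projective model $\mathcal Y_j$ of $F_j(x)$ such that:

- it maps to $X$, to $W_j$, and to $\mathcal Y_{j-1}$ if $j>0$;
- the kernel extends to a subbundle $\mathcal N_j$ of the pullback of $\Omega^1_X(\log D)$;
- the reduced preimage of $D$ has simple normal crossings.

Let $D_j$ be the union of those components of this preimage that do not dominate $W_j$.

The image of $\mathcal N_j$ in the $1$-forms on $\mathcal Y_j$ lies generically in the pullback of $\Omega^1_{W_j}$. At the generic point of a divisor $E$ dominating $W_j$, that pullback is a direct summand of $\Omega^1_{\mathcal Y_j}(\log E)$ consisting of regular forms. So there are no poles along such divisors, and we obtain a map

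$$\mathcal N_j\longrightarrow\Omega^1_{\mathcal Y_j}(\log D_j).\tag{5.3}$$

Let $\mathcal S_j$ be the internal set of primes at which, for some $j'\le j$, the point $w_{j'}$ meets the image of $D_{j'}$ in $W_{j'}$. These images are proper closed subsets, so

$$s_j:=\Big[\sum_{v\in\mathcal S_j}\log q_v\Big]<\infty .$$

The sets $\mathcal S_j$ increase with $j$, and $\mathcal S_j$ is definable from $b_j$. At the tautological point of $\mathcal Y_j$, put

$$\nu_j=[h_{\det\mathcal N_j}],\qquad \varrho_j=\Big[\sum_{v\in\mathcal S_j,\ x\text{ meets }D\text{ at }v}\log q_v\Big].$$

**Lemma 5.4.** *One has $\nu_0\le\varrho_0$, and for $1\le j\le J$,*

$$\nu_j-\nu_{j-1}+(j-1)\gamma\,(k_{j-1}-k_j)\le\varrho_j-\varrho_{j-1}.$$

*Proof.* Since $x$ is generic over $F$, the map (5.3) is injective. Proposition 4.1 applied to $\det\mathcal N_0$ gives the first claim.

Let $j\ge1$ and put $c=k_{j-1}-k_j$. The pullback of $\mathcal N_{j-1}$ is a subbundle of $\mathcal N_j$ of corank $c$. If $c=0$ the claim is clear, so assume $c>0$.

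Take $N>n+1$, and take $x_1,\dots,x_N$ from Lemma 5.3 at level $j-1$. Applying to $x_s$ the definable functions that produce $w_j$ from $x$, we obtain generic points $\xi_s\in\mathcal Y_j(\mathbb K)$. They all lie over $w_{j-1}$. They have the same set $\mathcal S_{j-1}$ and the same numbers $\nu_{j-1},\nu_j,\varrho_{j-1},\varrho_j$ as $x$.

Let $V$ be a smooth projective model of the field generated by the $\xi_s$, with tautological point $\xi$. Choose it so that:

- the $\xi_s$ are morphisms $V\to\mathcal Y_j$;
- the union $D_V$ of the preimages of $D_j$ has simple normal crossings;
- the ideal of the small diagonal of $X^N$ becomes invertible.

Let $\Gamma$ be the divisor of this ideal, with the components lying over $D$ removed. The $x_s$ are congruent modulo $\mathfrak p^{(j-1)e}$ and do not meet $D$ at $\mathfrak p$. Moreover $q_i\to\infty$, so $\mathfrak p$ avoids the bad primes of any fixed model. Hence

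$$[h_\Gamma(\xi)]\ge(j-1)\gamma .$$

Put

$$M_0=K_{W_{j-1}}\otimes\bigotimes_{s=1}^N\xi_s^*\det(\mathcal N_j/\mathcal N_{j-1}).$$

Lift local sections of the quotients to $\mathcal N_j$, apply (5.3), and wedge the results with a top-degree form on $W_{j-1}$. This defines a map

$$M_0\longrightarrow\Omega_V^{\dim W_{j-1}+Nc}(\log D_V).$$

It is independent of the lifts, since $\mathcal N_{j-1}$ maps generically into the pullback of $\Omega^1_{W_{j-1}}$. Its image is generically decomposable. It is nonzero because, by Lemma 5.3, the spaces $\Omega^1_{F_{j-1}(x_s)/F_{j-1}}$ are in direct sum in $\Omega^1_{F(V)/F_{j-1}}$.

We claim that this map vanishes along $(Nc-n-1)\Gamma$. Let $z=0$ be a component of $\Gamma$, of multiplicity $t$. At its generic point, the lifted sections are regular combinations of the differentials of the coordinates of the $x_s$. Moreover $x_s-x_1=z^tu_s$, with $u_s$ regular.

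In a wedge product of $Nc$ such differentials, at most $n$ factors can come from $dx_1$. So at least $Nc-n$ factors have the form $d(z^tu)$, and their product is divisible by $z^{t(Nc-n)-1}$. This proves the claim.

We may thus apply Proposition 4.1 to $M_0\otimes\mathcal O((Nc-n-1)\Gamma)$. Apart from finitely many primes, if $\xi$ meets $D_V$ at $v$, then for some $s$ the point $x_s$ meets $D$ at $v$, and $v$ belongs to the set $\mathcal S_j$ attached to $x_s$. Counting the primes of the common set $\mathcal S_{j-1}$ only once, we obtain

$$[h_{K_{W_{j-1}}}(w_{j-1})]+N(\nu_j-\nu_{j-1})+(Nc-n-1)(j-1)\gamma\le s_{j-1}+N(\varrho_j-\varrho_{j-1}).$$

Divide by $N$ and let $N\to\infty$. ∎

### 5.4. End of the proof

Since $k_J=0$, we have $\nu_J=[h_{K_X+D}(x)]$. Also $\varrho_J\le[N_D^{(1)}(x)]$. Adding the inequalities of Lemma 5.4 and using Lemma 5.2, we get

$$[\log\Lambda(x)]\ge\varrho_J-\nu_J\ge\gamma\sum_{j=1}^J(j-1)(k_{j-1}-k_j)=\gamma\sum_{j=1}^{J-1}k_j\ge\delta(\Omega)-n\gamma .$$

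This contradicts (5.1), and proves Theorem 5.1. ∎

## 6. The asymptotic formula

In this section we compare a klt height with $\Lambda$, and deduce Theorem 1.3.

Enlarge $S$ so that $(X,D)$ and the morphism $X\to\mathbb P^n$ have good models outside $S$. Let $\lambda_v(x)$ be the norm of $dx_1\wedge\dots\wedge dx_n$ as a rational section of $K_X+D$, using the model metric for $v\notin S$. Then

$$\Lambda(x)\asymp\prod_v\lambda_v(x)\prod_{v\notin S,\ v(P(x))>0}q_v .$$

**Lemma 6.1.** *Uniformly in $v$ and in $x\in X^\circ(F_v)$, one has $\operatorname{vol}\{y:y\sim_vx\}\gg\lambda_v(x)$.*

*Proof.* The divisors of the $P_i$ and of $dx_1\wedge\dots\wedge dx_n$ are supported on $D$.

If $v\in S$, cover the compact space $X(F_v)$ by finitely many charts in which $D=\{z_1\cdots z_t=0\}$. In these charts each $P_i$ is a monomial times a unit. For small fixed $c$, the conditions

$$|z_k(y)/z_k(x)-1|_v\le c\quad(k\le t),\qquad |z_k(y)-z_k(x)|_v\le c\quad(k>t)$$

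imply $y\sim_vx$. They define a set of volume $\asymp\lambda_v(x)$.

If $v\notin S$, let $x$ reduce to an open stratum of $(X,D)$ of codimension $t$. The stratum is smooth, so its component through this point is geometrically irreducible. By Lang–Weil, it has $\gg q_v^{n-t}$ rational points.

Take the points $y$ that reduce to this component and have the same orders of contact with the components of $D$ as $x$. They satisfy $y\sim_vx$, and their volume is $\gg(1-q_v^{-1})^t\lambda_v(x)$. ∎

**Proposition 6.2.** *Let $H$ be klt. There is $\beta>0$ such that $H^*(x)\gg\Lambda(x)T(x)^\beta$ for every reduced vector $x\in X^\circ(F)$ representing an irregular point. The exponent $\beta$ does not depend on the constants in the definition of "reduced".*

*Proof.* For $v\in\Sigma(x)$, put

$$V_v=\|x\|_v^{-|a|}\operatorname{vol}\{y:y\sim_vx\}.$$

Put $\mu_v=V_v$ if $v\in S$, and $\mu_v=q_vV_v$ otherwise.

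We have $G_v(y)\ge g_v^*(x)^{-1}$ whenever $y\sim_vx$. The klt condition therefore gives $g_v^*(x)\gg\mu_v^{1/(1+\eta)}$.

By (b), $V_v\ll\pi_v(x)^{1/\deg P}$. By (a), $V_v\ll q_v^{-2}$ for $v\notin S$. Thus $\mu_v\ll\pi_v(x)^{1/(2\deg P)}$ in all cases, and

$$g_v^*(x)\gg\mu_v\,\pi_v(x)^{-c},\qquad c=\frac{\eta}{2(1+\eta)\deg P}.$$

The form $dx_1\wedge\dots\wedge dx_n$ is regular over $\mathbb A^n$. So at a place $v\notin\Sigma(x)$ we have $\lambda_v(x)\le1$, and $q_v\lambda_v(x)\le1$ if $v(P(x))>0$. By Lemma 6.1,

$$\Lambda(x)\le C^{|\Sigma(x)|}\,T(x)^{|a|}\prod_{v\in\Sigma(x)}\mu_v .$$

The primes of $\Sigma(x)-S$ divide $P(x)$, whose norm is $O(T(x)^m)$. Hence $C^{|\Sigma(x)|}\ll T(x)^\varepsilon$, and

$$H^*(x)\gg T(x)^{-\varepsilon}\,\Lambda(x)\,\Pi(x)^{-c}.$$

As $\Pi(x)<T(x)^{-1/2}$, we may take $\beta=c/4$. ∎

*Proof of Theorem 1.3.* Apply Theorem 5.1 with $\varepsilon=\beta/a_n$, and let $\Phi$ be the resulting polynomial. Let $\Phi_0$ be its homogeneous part of highest weighted degree, say $k$. Put $U=\{P\Phi_0\ne0\}$.

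For $x\in U(F)$, the polynomial $t\mapsto\Phi(t\cdot x)$ is nonzero of degree $k$. So one of the vectors $x'=2^j\cdot x$, with $0\le j\le k$, has $\Phi(x')\ne0$. This vector is still reduced, with new constants, and $e^{h(x')}\ll T(x)^{a_n}$.

For irregular $x$, Proposition 6.2 gives

$$H^*(x)^{-1}\ll\Lambda(x')^{-1}e^{-\varepsilon h(x')}.$$

The sum of the right side converges by Theorem 5.1. Proposition 2.2 completes the proof. ∎

## 7. Applications and examples

### 7.1. Algebraic singularities

*Proof of Corollary 1.4.* Enlarge $P$ so that it vanishes on every $Q_j=0$. Then $G_v\asymp\max(1,g_v^{-1})$.

On a log resolution, $g_v$ and the Haar measure are locally monomial up to bounded factors. Integrability of $g_v^{-1}$ thus amounts to finitely many strict inequalities between exponents. These persist for $g_v^{-1-\eta}$ when $\eta$ is small. So $\tau_H<\infty$ implies that $H$ is klt, and Theorem 1.3 applies.

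If $\tau_H=\infty$, choose open sets $W$ with negligible boundary, bounded away from $P=0$ at the singular places, with $\omega_H(W)\to\infty$. On each of them $H$ agrees with a height covered by Theorem 1.1. This gives the infinite limit. ∎

*Proof of Corollary 1.7.* Further blow-ups preserve the hypothesis, so we may assume that the exceptional divisor $\bigcup E_i$ has simple normal crossings. Write $E=\sum c_iE_i$ and $K_{Y/\mathbb P^{n-1}}=\sum k_iE_i$, so that $c_i<k_i$.

Up to bounded factors, which are trivial for almost all $v$, the function $g_v$ is $\prod_i\|s_{E_i}\|_v^{c_i}$. It is a product of real powers of maxima of finitely many polynomials. Choose $P$ divisible by the irreducible factors of these polynomials, and by two coprime polynomials vanishing on $\sigma(\bigcup E_i)$. Then $H$ is singular along $P$, and $G_v\asymp\max(1,g_v^{-1})$.

Choose $\eta>0$ with $(1+\eta)c_i\le k_i$ for all $i$. The pullback to $Y(F_v)$ of $g_v^{-1-\eta}$ times the local measure has bounded density, uniformly in $v$. The points of $Y(F_v)$ that reduce into $\bigcup E_i$ have measure $O(q_v^{-1})$. Hence $H$ is klt. ∎

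### 7.2. Elliptic curves

*Proof of Corollary 1.6.* Attach to $x\in\mathscr P(4,6)(F)$ the curve $Y^2=X^3+x_1X+x_2$. Put

$$\Delta=4x_1^3+27x_2^2,\qquad P=x_1x_2\Delta,\qquad \delta_v=|\Delta(x)|_v\|x\|_v^{-12}.$$

Write $\operatorname{ht}=\prod_v\operatorname{ht}_v$. Since $\prod_v\delta_v=T^{-12}$, the height $H=\operatorname{ht}^{5/6}$ has local factors

$$g_v=(\delta_v\operatorname{ht}_v)^{5/6}.$$

These are continuous on $\Delta\ne0$. At finite places, the absolute value of the minimal discriminant is $\asymp\delta_v$, with equality if $v\nmid6$. As $\Delta=0$ is smooth away from the origin, $\delta_v^{-s}$ is integrable on $\mathcal D_v$ for $s<1$.

(1) By Silverman's formula [S], $\operatorname{ht}$ is a constant times the norm of the minimal discriminant, times

$$\prod_{v\mid\infty}\big(|\Delta_{\rm mod}(\tau_v)|\operatorname{Im}(\tau_v)^6\big)^{-d_v}.$$

Here $\tau_v$ is the period ratio of the curve at $v$, and $\Delta_{\rm mod}$ is the modular discriminant. The $q$-expansions give $g_v\asymp\log(2+\delta_v^{-1})^{-5d_v}$ for $v\mid\infty$. Also $g_v\asymp1$ for $v\mid6$, and $g_v=1$ elsewhere. Theorem 1.5 applies with $Q=\Delta$ and $\theta=1$.

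(2) The finite factors are as in (1), and $g_v=\delta_v^{5/6}$ for $v\mid\infty$. So $H$ is klt for any $\eta<1/5$.

(3) For $v\mid6\infty$ we have $g_v\asymp\delta_v^{5/6}$, since conductor exponents are bounded. Let $v\nmid6$ be finite, and put $s=5(1+\eta)/6<1$. Then $g_v=1$ on $\mathcal D_v$ where $v(\Delta)\le1$. The points of $\mathcal D_v$ with $v(\Delta)=k\ge2$ split as follows.

| Reduction | Volume | Value of $G_v^{1+\eta}$ |
|---|---|---|
| multiplicative | $\ll q_v^{-k}$ | $q_v^{s(k-1)}$ |
| additive | $\ll q_v^{1-k}$ | $q_v^{s(k-2)}$ |

For the additive row, either $(v(x_1),v(x_2))=(2,3)$, or $k\le10$ and the volume is $\ll q_v^{-\lceil k/3\rceil-\lceil k/2\rceil}$. Summing over $k$ gives $O(q_v^{-1})$, so $H$ is klt.

In (2) and (3), Theorem 1.3 counts all curves outside finitely many $j$-invariants. The twists of a fixed curve are classes in $F^\times/F^{\times t}$, with $t\in\{2,4,6\}$. Outside a fixed finite set of primes, the conductor of a twist is divisible by the square of every prime at which its class has nonzero valuation modulo $t$. Each $j$-invariant therefore contributes $O(B^{1/2+\varepsilon})$ curves, which is negligible. ∎

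### 7.3. Two examples

Take $F=\mathbb Q$ and $\mathscr P(a)=\mathbb P^2$, with $g_p=1$ for all primes $p$. For a cubic form $Q$, put $\pi=|Q|/\|\cdot\|_\infty^3$.

**A closed subset must be removed.** Let $Q=x^3+y^3+z^3$ and $g_\infty=\pi^s$, with $2/3<s<1$. This height is klt. The points $(1:t:-t)$ lie outside $xyzQ=0$ and have height $|t|^{3-3s}$. They alone contribute $\gg B^{1/(3-3s)}$ points, which exceeds any multiple of $B$.

**Finiteness of $\tau_H$ is not sufficient.** Let $Q=xyz+x^3+y^3$ and $g_\infty=\pi\log^3(2+1/\pi)$. The curve $Q=0$ has a single node. So $G_\infty\asymp\max(1,g_\infty^{-1})$ is integrable, and $\tau_H<\infty$.

The surface $Q=1$ contains the curve $(1,t,-t^2)$. It is preserved by the polynomial map

$$(x,y,z)\longmapsto(y,\ yz+x^2,\ xy^2-x^2z-yz^2),$$

whose second coordinate equals $(1-y^3)/x$ on the surface. Iterating gives curves parametrized by polynomials in $\mathbb Z[t]$. The degrees of their first two coordinates are consecutive terms of $0,1,3,8,21,\dots$. The ratios of consecutive terms are distinct, so the curves are distinct and their images are Zariski dense in $\mathbb P^2$.

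On each curve $H\ll\log^3(2+|t|)$. Hence every dense open subset contains at least $\exp(cB^{1/3})$ points of height at most $B$, for some $c>0$ and all large $B$. Theorem 1.3 is therefore false with $\eta=0$.

## References

[ADK] D. Abramovich, J. Denef, K. Karu, *Weak toroidalization over non-closed fields*, Manuscripta Math. 142 (2013).

[BDPP] S. Boucksom, J.-P. Demailly, M. Păun, T. Peternell, *The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension*, J. Algebraic Geom. 22 (2013).

[BM] P. Bruin, I. Manterola Ayala, *Counting rational points on weighted projective spaces over number fields*, arXiv:2302.10967.

[CK] S. Chan, P. Koymans, *Counting elliptic curves by discriminant*, arXiv:2611.31390.

[CP] F. Campana, M. Păun, *Foliations with positive slopes and birational stability of orbifold cotangent bundles*, Publ. Math. IHÉS 129 (2019).

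[D] R. Darda, *Rational points of bounded height on weighted projective stacks*, arXiv:2106.10120.

[DY] R. Darda, T. Yasuda, *The Manin conjecture for toric stacks*, arXiv:2311.02012.

[GKP] D. Greb, S. Kebekus, T. Peternell, *Movable curves and semistable sheaves*, Int. Math. Res. Not. (2016).

[Ho] R. Hortsch, *Counting elliptic curves of bounded Faltings height*, arXiv:1505.05112.

[Hr] E. Hrushovski, *On pseudo-finite dimensions*, Notre Dame J. Form. Log. 54 (2013).

[JOP] Jeong, Oh, Park, *Counting elliptic curves over $\mathbb Q$ by conductor*, arXiv:2612.24983.

[M] D. McKinnon, *Vojta's conjecture implies the Batyrev–Manin conjecture for K3 surfaces*, Bull. Lond. Math. Soc. 43 (2011).

[OAI] OpenAI, *Vojta's conjecture and strong Bombieri–Lang*, preprint, 11 December 2026, Theorem A, as cited in arXiv:2612.21341.

[Ph] T. Phillips, *Points of bounded height in images of morphisms of weighted projective stacks with applications to counting elliptic curves*, arXiv:2201.10624.

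[S] J. H. Silverman, *Heights and elliptic curves*, in Arithmetic Geometry, Springer, 1986.

[V] P. Vojta, *A more general abc conjecture*, Int. Math. Res. Not. (1998), no. 21, 1103–1116.
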